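\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE \bf The Combinatorial Types of Multiple Translative Tiles}

\medskip
\centerline{\LARGE \bf in Three-Dimensional Space}

\vspace{1cm}
\centerline{\begin{minipage}{12cm}
{\bf Abstract.} We determine the combinatorial types of the convex bodies that tile $\mathbb{E}^3$ by translations with some multiplicity: {\it they are exactly the types of the rational zonotopes.} This answers the three-dimensional case of a problem of Gravin, Robins and Shiryaev. As a consequence, recognizing these types is algorithmically equivalent to Hilbert's tenth problem over the rationals.
\end{minipage}}

\vspace{0.4cm}
\hspace{1.1cm}{2020 MSC: 52C22, 52C35, 52B10, 05B45}

\vspace{1cm}
\noindent
{\Large\bf 1. Introduction}

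\bigskip\noindent
Suppose that $K$ is a convex body and $X$ is a discrete multiset in $\mathbb{E}^n$. The family $K+X$ is a {\it $k$-fold translative tiling} if almost every point lies in exactly $k$ of its members. In this case $K$ is a {\it $k$-fold translative tile}, and it is a {\it $k$-fold lattice tile} if $X$ can be chosen to be a lattice. We speak of a {\it multiple} tile when $k$ is not specified. Every multiple tile is a polytope.

The case $k=1$ is classical. Venkov \cite{venk} and McMullen \cite{mcmu} showed that every onefold translative tile is a lattice tile. Fedorov \cite{fedo} had found that in $\mathbb{E}^3$ the lattice tiles fall into five combinatorial types. All five are types of {\it zonotopes}, that is, of Minkowski sums of segments. The zonotopes that tile in higher dimensions were characterized by Shephard \cite{shep} and McMullen \cite{mcmu75}.

Multiple tilings go back to Furtw\"angler \cite{furt}, who studied them for cubes. Bolle \cite{boll} characterized the multiple lattice tilings by convex polygons, and Lev and Liu \cite{lev-liu} extended his criterion to all dimensions. In 2012, Gravin, Robins and Shiryaev \cite{grs} proved that {\it a multiple translative tile in $\mathbb{E}^3$ is a zonotope, and every rational zonotope is a multiple lattice tile.} Here a zonotope is {\it rational} if it is a sum of segments whose ends have rational coordinates. The structure of the translation sets was investigated in \cite{kolo,gkrs,liu}.

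At the end of \cite{grs} the authors asked for a classification of the combinatorial types of all multiple translative tiles. In the plane every $2m$-gon type with $m\ge 2$ occurs. In $\mathbb{E}^3$ the problem has been attacked one multiplicity at a time, following the planar work of Yang and Zong \cite{yz}. Han, Yang, Sriamorn and Zong \cite{two,four,five} proved that {\it the multiplicities two, three and four give only Fedorov's five types, and multiplicity five adds only the octagonal and the decagonal prisms.} We solve the three-dimensional problem as it was posed, with the multiplicity unrestricted.

\medskip\noindent
{\bf Theorem 1.} {\it A three-dimensional convex polytope is combinatorially equivalent to a multiple translative tile if and only if it is combinatorially equivalent to a rational zonotope. Moreover, every multiple translative tile in $\mathbb{E}^3$ is a limit of rational zonotopes of its own combinatorial type.}

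\medskip
The ``if'' part is the theorem of \cite{grs} quoted above, and the new assertion is the converse. Together with a theorem of Sturmfels \cite{stur}, it determines exactly how hard the classification is.

\medskip\noindent
{\bf Theorem 2.} {\it An algorithm deciding whether a given combinatorial type of three-dimensional polytopes contains a multiple translative tile exists if and only if there is an algorithm deciding whether a given polynomial in several variables with integer coefficients has a rational zero. For every $n\ge 4$, an algorithm for the $n$-dimensional types would also decide the latter question.}

\medskip\noindent
{\bf Remark 1.} Combinatorial equivalence cannot be replaced by affine equivalence in Theorem 1. Let $N\ge 4$ be even, let ${\bf u}\notin\mathbb{Q}^3$ be a short vector, and consider the zonotope with edge vectors $(-1)^i(1,i,i^2)+{\bf u}$, $1\le i\le N$. Two opposite facets differ by a signed sum of $N-2$ edge vectors, and the signs alternate. This sum belongs to $\mathbb{Z}^3$, so the zonotope is a multiple lattice tile. Its edge vectors span a four-dimensional space over $\mathbb{Q}$, so it is not an affine image of a rational zonotope.

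\medskip\noindent
{\bf Remark 2.} Some types of zonotopes contain no multiple tile. Take the five vectors $(\cos\frac{2\pi j}{5},\sin\frac{2\pi j}{5},1)$ and the five side vectors of the pentagon they form. As in Perles's configuration (see \cite{grun}), the coplanarities among these ten vectors force the golden ratio. Hence no zonotope of this type tiles with any multiplicity. The same holds for the type of the truncated icosidodecahedron, whose edge directions contain such a configuration.

\medskip\noindent
{\bf Remark 3.} Theorem 1 does not say which multiplicities a given type admits. Nor does it classify the types in dimensions $n\ge 4$, even for multiplicities three and four.

\vspace{0.6cm}
\noindent
{\Large\bf 2. Preparations}

\bigskip\noindent
We write a three-dimensional zonotope as
$$P=\sum_{i=1}^N\left[-\tfrac12{\bf e}_i,\tfrac12{\bf e}_i\right],$$
where the {\it generators} ${\bf e}_i$ are pairwise non-parallel. The signs of the determinants $\det({\bf e}_i,{\bf e}_j,{\bf e}_l)$ determine its combinatorial type. The facets having an edge parallel to ${\bf e}_i$ form the {\it belt} of ${\bf e}_i$.

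We also regard the generators as {\it points} of the real projective plane. A {\it line} is then a two-dimensional linear subspace of $\mathbb{E}^3$. A {\it connecting line} of a finite set contains at least two of its points, and it is {\it ordinary} if it contains exactly two. The pairs of opposite facets of $P$ correspond to the connecting lines of its generators, and a line with $r$ generators gives two $2r$-gons. We call these $r$ generators the {\it generators of the facet}.

The following known results will be used.

\medskip\noindent
{\bf Lemma 1 (Gravin, Robins and Shiryaev \cite{grs}).} {\it Every multiple translative tile is a centrally symmetric polytope with centrally symmetric facets, and in $\mathbb{E}^3$ it is a zonotope. Every rational zonotope is a multiple lattice tile.}

\medskip\noindent
{\bf Lemma 2 (Gravin, Kolountzakis, Robins and Shiryaev \cite{gkrs}, Liu \cite{liu}).} {\it If the generators of a multiple translative tile in $\mathbb{E}^3$ are not covered by two lines, then it is a multiple lattice tile.}

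\medskip
The next statement is the lattice case of the theorem on four-legged frames in Section 4 of \cite{gkrs}. As usual, $\Lambda^*$ denotes the dual lattice of $\Lambda$.

\medskip\noindent
{\bf Lemma 3 (Gravin, Kolountzakis, Robins and Shiryaev \cite{gkrs}).} {\it Let $P+\Lambda$ be a multiple lattice tiling of $\mathbb{E}^3$, with $P$ centered at the origin. Let ${\bf m}$ and ${\bf m}'$ be the midpoints of two opposite edges of a facet, both parallel to the generator ${\bf e}$. Then every $\xi\in\Lambda^*$ satisfies at least one of}
$$\langle\xi,{\bf m}'-{\bf m}\rangle\in\mathbb{Z},\qquad \langle\xi,{\bf m}'+{\bf m}\rangle\in\mathbb{Z},\qquad \langle\xi,{\bf e}\rangle\in\mathbb{Z}\setminus\{0\}.\eqno(1)$$

\medskip\noindent
{\bf Lemma 4 (Sylvester and Gallai, see \cite{melc}).} {\it A finite non-collinear set in the real projective plane has an ordinary line.}

\medskip\noindent
{\bf Lemma 5 (Sturmfels \cite{stur}, see also \cite{bost}).} {\it If there is an algorithm deciding whether a finite simple matroid of rank three is representable over $\mathbb{Q}$, then there is an algorithm deciding whether a polynomial with integer coefficients has a rational zero.}

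\medskip\noindent
{\bf Definition 1.} A {\it rational structure} $V$ is the $\mathbb{Q}$-span of a basis of $\mathbb{E}^3$. A point or a line is {\it rational} if it is spanned by vectors of $V$. A finite set of generators is {\it approximable} if arbitrarily small perturbations can move all of them into $V$ while keeping every collinear triple collinear.

\medskip
Approximability does not depend on $V$, since any change of basis can be approximated by a rational one. Small perturbations preserve the signs of the nonzero determinants. Thus a zonotope with approximable generators is a limit of rational zonotopes of the same type.

\medskip\noindent
{\bf Lemma 6.} {\it A finite set of generators is approximable in each of the following cases.}

\smallskip\noindent
{\bf (a)} {\it For some rational structure, all its irrational points lie on one line.}

\noindent
{\bf (b)} {\it For some rational structure, all its irrational points lie on two rational lines.}

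\noindent
{\bf (c)} {\it It is covered by two lines, or by one line and four points.}

\medskip\noindent
{\bf Proof.} (a) Let $\ell$ be the line. Any other line containing three points of the set contains two rational points, so it is rational. An irrational point lies on at most one rational line. If $\ell$ is rational, move the irrational points slightly along $\ell$ to rational positions.

Otherwise $\ell$ has at most one rational point. Choose a nearby rational line $\ell'$, passing through that point if it exists, and move each irrational point ${\bf p}$ to a nearby rational point of $\ell'$. If ${\bf p}$ lies on a rational line containing three points of the set, use the intersection of that line with $\ell'$. All collinear triples are preserved.

(b) Choose a basis of $V$ whose first vector lies on both lines. Every generator can be rescaled so that its second and third coordinates are rational. Keep these coordinates fixed. The collinearity conditions are then homogeneous linear equations with rational coefficients in the first coordinates. Their rational solutions are dense among their real solutions.

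(c) Two lines are rational for a suitable structure, so the first case follows from (b). In the second case we may assume that the four points are not collinear. They are then rational for a suitable structure, and (a) applies. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 3. A Proof for Theorem 1}

\bigskip\noindent
We label the vertices of a tile by their irrational parts. If the labels on every edge are proportional, a direct rounding argument works. If they are not, a counting argument shows that the irrational generators are in very special position.

Let $P+\Lambda$ be a multiple lattice tiling of $\mathbb{E}^3$, with $P$ centered at the origin. Let $V$ be the $\mathbb{Q}$-span of $\Lambda$, and let
$$\psi:\ \mathbb{E}^3\longrightarrow\mathbb{E}^3/V$$
be the quotient map of vector spaces over $\mathbb{Q}$. Denote by $A$ the set of generators belonging to $V$, and by $B$ the set of the other generators. We begin with a rational form of the conditions of Bolle \cite{boll} and of Lev and Liu \cite{lev-liu}.

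\medskip\noindent
{\bf Lemma 7.} {\it In the notation of Lemma 3, we have ${\bf m}'\equiv\pm{\bf m}$ modulo $V$ if ${\bf e}\in B$, and ${\bf m}'\equiv\pm{\bf m}$ modulo $V+\mathbb{R}{\bf e}$ if ${\bf e}\in A$.}

\medskip\noindent
{\bf Proof.} By (1), $\Lambda^*$ is a union of three subgroups, on which ${\bf m}'-{\bf m}$, ${\bf m}'+{\bf m}$ and ${\bf e}$, respectively, take integer values. One of these subgroups has rank three, so one of the three vectors belongs to $V$. This proves the first statement.

If ${\bf e}\in V$, then $\Lambda^*\cap{\bf e}^\perp$ has rank two and is covered by the first two subgroups. One of them meets it in a subgroup of rank two. The corresponding vector belongs to $V+\mathbb{R}{\bf e}$. \hfill{$\Box$}

\medskip
In Lemmas 8--13 we assume that $B$ is not collinear, and we put
$$Z=\sum_{{\bf h}\in B}\left[-\tfrac12{\bf h},\tfrac12{\bf h}\right].$$
Each face of $P$ is the sum of a face of $Z$ and a face of the zonotope generated by $A$. The centers of all faces of the latter zonotope belong to $V$.

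\medskip\noindent
{\bf Definition 2.} The {\it label} of a vertex ${\bf v}$ of $Z$ is $\psi({\bf v})$. A facet of $Z$ with $2r$ vertices is {\it balanced} if its opposite vertices have labels $x$ and $-x$. It is {\it alternating} if $r$ is odd and its vertices carry two labels alternately.

\medskip
The two ends of an edge of $Z$ have different labels, because $B\cap V=\emptyset$. We write $[x,y]$ for the unordered pair $\{x,y\}$ taken up to a simultaneous change of signs.

\medskip\noindent
{\bf Lemma 8.} {\it Every facet of $Z$ is balanced or alternating. For each ${\bf h}\in B$, the labels of all edges parallel to ${\bf h}$ form the same pair $[x,y]$, which we call the pair of ${\bf h}$. Two generators on an ordinary line of $B$ have pairs $[x,y]$ and $[x,-y]$ with $x\ne\pm y$.}

\medskip\noindent
{\bf Proof.} Let $F$ be a facet of $Z$ with center ${\bf c}$ and consecutive labels $x_1,\ldots,x_{2r}$. If ${\bf c}\in V$, then $F$ is balanced.

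Suppose that ${\bf c}\notin V$. The midpoints of two opposite edges of $F$ have sum $2{\bf c}\notin V$. Lemma 7, applied to the corresponding facet of $P$, shows that their difference belongs to $V$. Hence $x_i=x_{i+r+1}$ and $x_{i+1}=x_{i+r}$ for all $i$. The sequence therefore has period two. Since $x_i\ne x_{i+1}$, the number $r$ is odd, and $F$ is alternating.

In both cases opposite edges of $F$ have the same pair. Going around the belt of ${\bf h}$ proves the second statement. Finally, a parallelogram must be balanced, so its labels are $x,y,-x,-y$. \hfill{$\Box$}

\medskip
We call two generators {\it opposite} if their pairs are $[x,y]$ and $[x,-y]$ with $x\ne\pm y$. We say that ${\bf h}\in B$ is {\it isolated from} ${\bf a}\in A$ if the line ${\bf ah}$ contains no other point of $B$.

\medskip\noindent
{\bf Lemma 9.} {\it For each ${\bf a}\in A$ there is a $z\in\mathbb{E}^3/V$ such that both labels of every ${\bf h}\in B$ isolated from ${\bf a}$ are congruent to $\pm z$ modulo $\psi(\mathbb{R}{\bf a})$. For given $x\ne\pm y$, at most two points ${\bf a}\in A$ satisfy}
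$$x\equiv\pm y\pmod{\psi(\mathbb{R}{\bf a})}.\eqno(2)$$

\medskip\noindent
{\bf Proof.} By Lemma 7, the midpoints of all edges of $P$ parallel to ${\bf a}$ agree up to sign modulo $V+\mathbb{R}{\bf a}$. Suppose that ${\bf h}$ is isolated from ${\bf a}$, and take a facet of $P$ corresponding to the line ${\bf ah}$. The midpoints of its two edges parallel to ${\bf a}$ are congruent modulo $V$ to the ends of an edge of $Z$ parallel to ${\bf h}$. This gives the first statement.

For distinct ${\bf a},{\bf a}'\in A$, the relation $\lambda{\bf a}-\lambda'{\bf a}'\in V$ forces $\lambda$ and $\lambda'$ to be rational. Thus $\psi(\mathbb{R}{\bf a})\cap\psi(\mathbb{R}{\bf a}')=\{0\}$. Each of the nonzero elements $x-y$ and $x+y$ therefore lies in at most one $\psi(\mathbb{R}{\bf a})$. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 10.} {\it The generators of $P$ are approximable if the points of $B$ are rational for some rational structure, or if $B$ is covered by two lines.}

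\medskip\noindent
{\bf Proof.} Suppose first that the points of $B$ are rational for a structure $V'$. By Lemmas 4 and 8, some generator has a pair $[x,y]$ with $x\ne\pm y$.

Let ${\bf a}\in A$ lie on at most one connecting line of $B$. Then the points of $B$ that are not isolated from ${\bf a}$ are collinear. The edges at a vertex of $Z$ span $\mathbb{E}^3$, so one of them is parallel to a generator isolated from ${\bf a}$. By Lemma 9, all labels of $Z$ agree up to sign modulo $\psi(\mathbb{R}{\bf a})$. In particular (2) holds, so there are at most two such points ${\bf a}$. Every other point of $A$ is an intersection of two connecting lines of $B$, and hence is rational for $V'$. Lemma 6(a) applies.

Now suppose that $B\subset\ell\cup\ell'$. Let $S$ and $T$ be the sets of points of $B$ on $\ell$ and $\ell'$, respectively, other than $\ell\cap\ell'$. We may assume that $|S|\ge|T|\ge 1$. Fix ${\bf t}\in T$. Every line joining ${\bf t}$ to a point of $S$ is an ordinary line of $B$.

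\smallskip\noindent
{\bf Case 1.} $|S|\le 2$. Then the points of $B$ are rational for a suitable structure, and the first part applies.

\smallskip\noindent
{\bf Case 2.} $|S|\ge 3$ and $|T|\le 2$. All points of $S$ are opposite to ${\bf t}$, so they have a common pair $[x,y]$ with $x\ne\pm y$. Let ${\bf a}\in A\setminus\ell$. The lines joining ${\bf a}$ to the points of $S$ are distinct, and at most $|T|$ of them contain a second point of $B$. Hence some point of $S$ is isolated from ${\bf a}$, and (2) holds. By Lemma 9 we have $|A\setminus\ell|\le 2$. Thus at most four generators lie off $\ell$, and Lemma 6(c) applies.

\smallskip\noindent
{\bf Case 3.} $|T|\ge 3$. The belt of ${\bf t}$ in $Z$ contains three consecutive parallelograms, whose other generators belong to $S$. Let ${\bf m}_0,\ldots,{\bf m}_3$ be the midpoints of their four edges parallel to ${\bf t}$, in order. The parallelograms are balanced, so ${\bf m}_i\equiv-{\bf m}_{i-1}$ modulo $V$. Therefore
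$${\bf m}_2-{\bf m}_0,\ {\bf m}_3-{\bf m}_1\in V\cap\ell.$$
These two vectors are independent, since they project along ${\bf t}$ to the diagonals of a convex quadrilateral. So $\ell$ is rational for $V$. The same argument applies to $\ell'$, and Lemma 6(b) finishes the proof. \hfill{$\Box$}

\medskip\noindent
{\bf Lemma 11.} {\it If the two labels of every generator in $B$ are linearly dependent over $\mathbb{Q}$, then the generators of $P$ are approximable.}

\medskip\noindent
{\bf Proof.} Choose coordinates in which $V=\mathbb{Q}^3$. There is a $\mathbb{Q}$-linear map $\mu:\mathbb{R}\to\mathbb{Q}$ with $\mu(1)=1$ that moves the finitely many coordinates of the generators as little as we wish. Applying it to each coordinate gives a $\mathbb{Q}$-linear map $\mathbb{E}^3\to V$, also denoted by $\mu$, which sends every rational line into itself.

Let $\ell$ be a connecting line of the generators of $P$, and let $M$ be the $\mathbb{Q}$-span of the generators on $\ell$. It suffices to show that $\ell$ is rational or $\dim_{\mathbb{Q}}M\le 2$. In either case $\mu(M)$ is contained in a line.

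Suppose that $\dim_{\mathbb{Q}}\psi(M)\le 1$. If $\dim_{\mathbb{Q}}(M\cap V)\ge 2$, then $\ell$ is rational. Otherwise $\dim_{\mathbb{Q}}M\le 2$.

Suppose that $\dim_{\mathbb{Q}}\psi(M)\ge 2$. Then $\ell$ corresponds to a facet $F$ of $Z$. All edges of an alternating facet have the same image under $\psi$ up to sign, so $F$ is balanced. It has two independent labels $x$ and $y$. Walk along half of its boundary, from $x$ through $y$ to $-x$. Adjacent labels are dependent, so we meet the label $0$ between $x$ and $y$, and again between $y$ and $-x$. These two vertices and the center of $F$ are three non-collinear points of $V$. Hence $\ell$ is rational. \hfill{$\Box$}

\medskip
It remains to understand what happens when some generator has independent labels.

\medskip\noindent
{\bf Definition 3.} A {\it sign function} is an odd map $\varphi:\mathbb{E}^3/V\to\{-1,0,1\}$ that vanishes only at $0$. A generator with pair $[x,y]$ is {\it red}, {\it white} or {\it blue} according as $\varphi(x)\varphi(y)$ equals $-1$, $0$ or $1$. Being white does not depend on $\varphi$.

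\medskip
The next lemma is the main step. It is in the spirit of Melchior's proof \cite{melc} of Lemma 4 and of Chakerian's count of color changes \cite{chak}, both of which rest on Euler's formula.

\medskip\noindent
{\bf Lemma 12.} {\it Fix a sign function and a red generator ${\bf g}$. Let $F$ be a facet of $Z$ of which ${\bf g}$ is not a generator.}

\smallskip\noindent
{\bf (a)} {\it If $F$ has a red generator, then all its other generators are blue.}

\noindent
{\bf (b)} {\it If $F$ is balanced, then it has at most two white generators.}

\medskip\noindent
{\bf Proof.} Put $s({\bf v})=\varphi(\psi({\bf v}))$ for each vertex ${\bf v}$ of $Z$. Fix ${\bf h}\in B$. The ordered labels of the edges $[{\bf v},{\bf v}+{\bf h}]$ are $(x,y)$ or $(-y,-x)$, where $y-x=\psi({\bf h})$. Therefore
$$\beta_{\bf h}=\tfrac12\big(s({\bf v}+{\bf h})-s({\bf v})\big)$$
depends only on ${\bf h}$. Its absolute value is $1$, $\frac12$ or $0$ when ${\bf h}$ is red, white or blue, respectively.

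The proper faces $G$ of $Z$ correspond to the open cells into which the great circles ${\bf h}^\perp$ cut the unit sphere. The cell of $G$ has dimension $2-\dim G$. Let $\sigma_{\bf h}(G)\in\{-1,0,1\}$ be the sign of $\langle{\bf h},\cdot\rangle$ on this cell. The function $s({\bf v})-\sum_{\bf h}\beta_{\bf h}\sigma_{\bf h}({\bf v})$ is odd and does not change along edges, so it vanishes. We may thus extend $s$ to all proper faces by
$$s(G)=\sum_{{\bf h}\in B}\beta_{\bf h}\sigma_{\bf h}(G).$$
By the symmetry of $G$, this is the mean of $s$ over the vertices of $G$.

The alternating count of the cells is $2$ for the sphere, and it is $1$ for an open hemisphere or an open lune. Hence $\sum_G(-1)^{\dim G}\sigma_{\bf h}(G)\sigma_{{\bf h}'}(G)$ equals $2$ if ${\bf h}={\bf h}'$, and $0$ otherwise. If there are $\rho$ red and $w$ white generators, we obtain
$$\sum_G(-1)^{\dim G}\big(1-s(G)^2\big)=2-2\sum_{\bf h}\beta_{\bf h}^2=2-2\rho-\frac w2.\eqno(3)$$

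Let $n_0$ be the number of vertices with label $0$. Let $\rho_F$ and $w_F$ be the numbers of red and white generators of a facet $F$. On an edge, $1-s^2$ equals $1$, $\frac34$ or $0$ according as the edge is red, white or blue. Every edge lies in two facets, and a facet has two edges for each of its generators. So (3) becomes
$$\sum_F\left(\rho_F+\frac34w_F-1+s(F)^2\right)-n_0=2\rho+\frac w2-2.\eqno(4)$$

Let ${\bf v}$ be a vertex with label $0$. All its neighbors have $s=\pm1$. Let ${\bf v}$ give a charge to each facet $F$ containing it: $\frac14$ if its two neighbors in $F$ have opposite signs, and $\frac12$ otherwise. There are at least three facets at ${\bf v}$, and the number of sign changes around ${\bf v}$ is even. Hence ${\bf v}$ gives away at least $1$. Write $q_F$ for the total charge of $F$, and put
$$b_F=\rho_F+\frac34w_F-1+s(F)^2-q_F.$$
It follows from (4) that
$$\sum_Fb_F\le 2\rho+\frac w2-2.\eqno(5)$$

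Each white edge has exactly one end with label $0$, and all edges at such a vertex are white. Thus $F$ has $w_F$ vertices with label $0$, and $q_F\le w_F/2$. We distinguish three cases.

\smallskip\noindent
{\bf Case 1.} $\rho_F\ge 1$. Then
$$b_F\ge\rho_F-1+\frac{w_F}{4}\ge 0.\eqno(6)$$

\smallskip\noindent
{\bf Case 2.} $\rho_F=0$ and $F$ is balanced. The function $s$ changes sign on the way from a vertex with $s\ne0$ to its opposite vertex in $F$. There is no red edge, so the change takes place across a vertex with label $0$. This vertex and its opposite each give only $\frac14$ to $F$. Therefore $w_F\ge2$, $q_F\le(w_F-1)/2$, and
$$b_F\ge\frac{w_F-2}{4}\ge0.\eqno(7)$$

\smallskip\noindent
{\bf Case 3.} $\rho_F=0$ and $F$ is alternating. All its generators have the same color. If they are blue, then $s(F)^2=1$ and $b_F=0$. If they are white, then $w_F\ge3$, $s(F)^2=\frac14$, and $b_F\ge(w_F-3)/4\ge0$.

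\smallskip
So $b_F\ge 0$ for every facet. Every generator other than ${\bf g}$ is a generator of exactly two facets in the belt of ${\bf g}$. By (6), this belt alone contributes at least $2(\rho-1)+w/2$ to the left side of (5). Consequently $b_F=0$ for every facet outside the belt. Now (a) follows from (6), and (b) follows from (a) and (7). \hfill{$\Box$}

\medskip
A {\it complete quadrilateral} is the set of the six intersection points of four lines in general position. Its points are rational for a suitable structure.

\medskip\noindent
{\bf Lemma 13.} {\it If some generator in $B$ has linearly independent labels, then $B$ is covered by two lines or is a complete quadrilateral.}

\medskip\noindent
{\bf Proof.} Call a set of non-white generators {\it compatible} if some sign function makes all of them red. By Lemma 12(a), a compatible set is collinear.

Form a graph whose nodes are the nonzero labels up to sign. A non-white generator with pair $[x,y]$ gives an edge between the nodes $\pm x$ and $\pm y$. A loop has pair $[x,-x]$ and is always red. For any other edge, being red prescribes the product of the signs at its ends, and such conditions can be met on any forest. Hence at most three non-white generators are compatible, unless two of them are opposite or their three edges form a triangle.

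\smallskip\noindent
{\bf Case 1.} {\it There is no white generator.} By Lemma 4, $B$ has an ordinary line ${\bf uu}'$. Let $[x,y]$ and $[x,-y]$ be the pairs of ${\bf u}$ and ${\bf u}'$. Let $S$ and $T$ be the sets of generators with these two pairs, and put $O=B\setminus(S\cup T)$. Each of $S$ and $T$ is collinear, and remains so after adding any one point of $O$. If $|S|\ge2$, then $S\cup O$ is collinear, and $B$ is covered by two lines. The same holds if $|T|\ge2$.

Assume that $S=\{{\bf u}\}$ and $T=\{{\bf u}'\}$. Then $O\ne\emptyset$. For distinct ${\bf p},{\bf p}'\in O$, the triples $\{{\bf u},{\bf p},{\bf p}'\}$ and $\{{\bf u}',{\bf p},{\bf p}'\}$ cannot both be collinear, because ${\bf uu}'$ is ordinary. So either ${\bf p}$ and ${\bf p}'$ are opposite, or their edges form a triangle with the edge between $\pm x$ and $\pm y$. It follows that the points of $O$ give at most two different edges of the graph, each of them at most twice. Hence $|O|\le4$.

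By Lemma 8, no line joining ${\bf u}$ or ${\bf u}'$ to a point of $O$ is ordinary. Thus the lines through ${\bf u}$ divide $O$ into groups of size at least two, and so do the lines through ${\bf u}'$. A group of the first kind meets a group of the second kind in at most one point. Therefore $|O|=4$, there are two lines of each kind, and $B$ is a complete quadrilateral.

\smallskip\noindent
{\bf Case 2.} {\it There is a white generator.} By Lemma 8, no facet has exactly one white generator. Indeed, in a balanced facet the vertices with label $0$ come in opposite pairs, and in an alternating facet all generators have the same color.

Suppose that two generators are red for the same sign function. By Lemma 12(a), every white generator lies on their line. Joining a white generator to a point of $B$ off this line gives a facet with exactly one white generator, which is impossible. Hence any two non-white generators are opposite.

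Let ${\bf g}$ have the pair $[x,y]$ with $x$ and $y$ independent. There is at most one further non-white generator ${\bf g}'$, and its pair is $[x,-y]$. Each of ${\bf g}$ and ${\bf g}'$ is red for some sign function. We call a generator with pair $[0,z]$ a {\it $z$-point}. By Lemma 12(b), a facet having only white generators is a parallelogram or is alternating, so its generators have the same pair. Thus:

\smallskip
\centerline{$(*)$\quad {\it A line through two white generators with different pairs contains ${\bf g}$ or ${\bf g}'$.}}

\smallskip
Consider a connecting line of $B$ through ${\bf g}$ that does not contain ${\bf g}'$. Its other generators are white, so its facets are balanced. The two edges adjacent to an edge parallel to ${\bf g}$ show that the line contains an $x$-point and a $y$-point. If ${\bf g}'$ did not exist, an $x$-point on one such line and a $y$-point on another would contradict $(*)$. So ${\bf g}'$ exists. Apply Lemma 12(b) with ${\bf g}'$ red. It shows that the line consists of ${\bf g}$, one $x$-point and one $y$-point. The same holds with ${\bf g}$ and ${\bf g}'$ interchanged.

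In particular, every point of $B$ off the line ${\bf gg}'$ is an $x$-point or a $y$-point, and both kinds occur there. Let ${\bf p}$ be an $x$-point off this line. By $(*)$, every $y$-point lies on ${\bf pg}$ or ${\bf pg}'$. Hence there are exactly two $y$-points, both off ${\bf gg}'$. Likewise there are exactly two $x$-points, both off ${\bf gg}'$. Any further white generator would lie on ${\bf gg}'$, and its line to ${\bf p}$ would contradict $(*)$. So $B$ consists of the six intersection points of two lines through ${\bf g}$ and two lines through ${\bf g}'$. The lemma is proved. \hfill{$\Box$}

\medskip\noindent
{\bf Proof of Theorem 1.} By Lemma 1, every rational zonotope is a multiple translative tile. Conversely, let $P$ be a multiple translative tile in $\mathbb{E}^3$. It is a zonotope, and it suffices to prove that its generators are approximable.

If they are covered by two lines, Lemma 6(c) applies. Otherwise Lemma 2 provides a multiple lattice tiling $P+\Lambda$. Define $V$, $A$ and $B$ as above. There are three cases.

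\smallskip\noindent
{\bf Case 1.} $B$ is contained in a line. The generators are approximable by Lemma 6(a).

\smallskip\noindent
{\bf Case 2.} $B$ is not collinear, and every generator in $B$ has dependent labels. The generators are approximable by Lemma 11.

\smallskip\noindent
{\bf Case 3.} $B$ is not collinear, and some generator in $B$ has independent labels. By Lemma 13, $B$ is covered by two lines or is a complete quadrilateral. The generators are approximable by Lemma 10.

\smallskip
In every case $P$ is a limit of rational zonotopes of its own combinatorial type. The theorem is proved. \hfill{$\Box$}

\vspace{0.6cm}
\noindent
{\Large\bf 4. A Proof for Theorem 2}

\bigskip\noindent
{\bf Proof of Theorem 2.} Suppose that we can decide whether a polynomial has a rational zero. A zonotope of a given type has no more generators than edges. So there are only finitely many possible sign patterns for the determinants of its generators. The existence of rational vectors with a given pattern is expressed by polynomial equations and strict inequalities.

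By Lagrange's theorem, a rational number $u$ is positive if and only if
$$u\,(y_1^2+y_2^2+y_3^2+y_4^2)=1$$
has a rational solution. Several equations can be combined into one by summing their squares. We can therefore decide which patterns are realized over $\mathbb{Q}$, find a realization of each by enumeration, and compare its face lattice with the given one. By Theorem 1, this decides whether the type contains a multiple translative tile.

Conversely, suppose that we can decide which three-dimensional types contain a multiple translative tile. The matroid of the generators of a zonotope can be read from its face lattice. The generators are the classes of edges under the equivalence generated by being opposite in a facet. Three generators are collinear exactly when some facet has edges in all three classes.

Given a simple matroid of rank three on $N$ points, use Steinitz's theorem (see \cite{grun}) to list the types with at most $N(N-1)$ facets. Keep those whose facets all have an even number of edges and for which the above procedure gives this matroid. By Theorem 1, the matroid is representable over $\mathbb{Q}$ if and only if one of these types contains a multiple translative tile. Lemma 5 now gives an algorithm for rational zeros.

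Finally, let $Q$ be a polytope and let $I$ be a segment. If the type of $Q$ contains a multiple translative tile, then so does the type of $Q\times I$. Conversely, let $R$ be a multiple translative tile of the type of $Q\times I$, centered at the origin. It has two disjoint facets $F$ and $F'$ of the type of $Q$ that together contain all its vertices. The facet $-F$ is disjoint from $F$, so $-F=F'$. By Lemma 1, $F$ is centrally symmetric. Hence $F'$ is a translate of $F$, and $R$ is a prism over $F$. A generic hyperplane parallel to $F$ cuts a multiple tiling by $R$ in a multiple tiling by translates of $F$.

Thus the type of $Q\times I$ contains a multiple translative tile if and only if the type of $Q$ does. By induction, an algorithm in dimension $n\ge4$ yields one in dimension three. The theorem is proved. \hfill{$\Box$}

\vspace{0.6cm}
\end{document}
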